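\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Aff}{\mathbb{A}^1}
\newcommand{\Gm}{\mathbb{G}_{\mathrm m}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\shl}{\mathcal{L}}
\newcommand{\shm}{\mathcal{M}}
\newcommand{\shn}{\mathcal{N}}
\newcommand{\shp}{\mathcal{P}}
\newcommand{\shv}{\mathcal{V}}
\newcommand{\sho}{\mathcal{O}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\cbox}{\mathbin{\widehat\boxtimes}}
\DeclareMathOperator{\Hom}{Hom}
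\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\Mon}{Mon}
\DeclareMathOperator{\Conn}{Conn}
\DeclareMathOperator{\El}{El}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\gr}{gr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[Irregular Thom--Sebastiani formula]{The Thom--Sebastiani formula for irregular holonomic $\D$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Thom--Sebastiani theorem computes the vanishing cycles of a sum of functions in separate variables, with regular holonomic coefficients. We solve the same problem for arbitrary holonomic algebraic $\D$-modules, in any dimension. The classical formula fails in this generality. Its defect is an explicit direct summand, formed from Deligne's irregular nearby cycles of the two factors. We also compute the irregular nearby cycles of the sum, and prove a K\"unneth formula over the line. All these cycles are read off from a Levelt--Turrittin decomposition with holonomic coefficients.
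\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $f\colon X\to\Aff$ and $g\colon Y\to\Aff$ be functions on smooth complex algebraic varieties, and write $f\oplus g$ for the function $f(x)+g(y)$ on $X\times Y$. To a holonomic $\D_X$-module $\shm$, the Kashiwara--Malgrange filtration attaches its vanishing cycles $\phi_f(\shm)$. This is a holonomic $\D_X$-module supported on $f^{-1}(0)$, with a monodromy automorphism. If $\shm$ and the $\D_Y$-module $\shn$ are \emph{regular} holonomic, the Thom--Sebastiani theorem gives an isomorphism
\begin{equation}\label{eq:classical}
\phi_{f\oplus g}(\shm\boxtimes\shn)\simeq
\bigoplus_{c\in\C}\phi_{f-c}(\shm)\boxtimes\phi_{g+c}(\shn),
\end{equation}
compatible with monodromy.

\subsection{}
Both sides of \eqref{eq:classical} are defined without any regularity assumption, but they need not agree. Take $X=Y=\Aff$ with their coordinate functions, and $\shm=\shn=\C[x^{\pm1}]\,\e^{1/x}$. The right hand side is zero, whereas the left hand side has length two (Example~\ref{ex:bessel}). The problem we address is to find the formula which holds for all holonomic modules.

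\subsection{}
Let $p$ be a polynomial in $t^{-1/m}$ without constant term, with $m=m(p)$ minimal, and let $s(p)$ be its degree in $t^{-1/m}$. Denote by $[p]$ its Galois orbit. Deligne \cite{Del07} defined irregular nearby cycles $\psi^p_f(\shm)$ by extracting an $m$-th root of $t=f$, twisting by $\e^{-p}$, and then taking the usual nearby cycles.

Set $p^*(t)=-p(-t)$, which is well defined as an orbit. For a module $N$ with an automorphism $T$, denote by $\Ind_r N$ the module $N^{r}$ with the automorphism $(n_1,\dots,n_r)\mapsto(Tn_r,n_1,\dots,n_{r-1})$.

\subsection{}
Our main result, Theorem~\ref{thm:TS}, states that for all holonomic $\shm$ and $\shn$ there is an isomorphism, compatible with monodromy,
\begin{equation}\label{eq:main}
\begin{split}
\phi_{f\oplus g}(\shm\boxtimes\shn)\simeq{}&
\bigoplus_{c\in\C}\phi_{f-c}(\shm)\boxtimes\phi_{g+c}(\shn)\\
&\oplus\bigoplus_{c\in\C}\ \bigoplus_{[p]\neq0}
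\Ind_{m(p)+s(p)}\bigl(\psi^{p}_{f-c}(\shm)\boxtimes\psi^{p^*}_{g+c}(\shn)\bigr).
\end{split}
\end{equation}
The sums are finite. No condition is imposed on the singularities of the functions or of the modules.

The same theorem computes every $\psi^p_{f\oplus g}(\shm\boxtimes\shn)$ as a $\D$-module, by the rule that the Legendre transforms of the exponents add up. We deduce a necessary and sufficient condition for \eqref{eq:classical} to hold, and a formula for the largest nearby slope of $f\oplus g$. The companion statement for fiber products over the line is Theorem~\ref{thm:Kunneth}.

Note that we work in the algebraic category, and that the cycles above are formal invariants. Stokes multipliers are not considered here.

\subsection{}
Let us outline the argument. Near infinity, the partial Fourier transform of the graph of $f$ is the module $\shm[z^{\pm1}]\,\e^{-f/z}$. We regard it as a family of $\D_X$-modules with parameter $z$, and complete it at $z=0$ along a lattice which is finitely generated over the \emph{relative} differential operators. Call $\Phi_f(\shm)$ the result. Unlike the Kashiwara--Malgrange filtration, such lattices are stable under external products, so that
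\begin{equation}\label{eq:introPhi}
\Phi_{f\oplus g}(\shm\boxtimes\shn)\simeq\Phi_f(\shm)\cbox\Phi_g(\shn).
\end{equation}

We show that $\Phi_f(\shm)$ has a Levelt--Turrittin decomposition, whose coefficients are holonomic $\D_X$-modules and whose exponents do not depend on the point of $X$. No blow-up of $X$ is needed. The coefficient of the linear exponent $-c/z$ is $\phi_{f-c}(\shm)$, and the other coefficients are the modules $\psi^p_{f-c}(\shm)$. Formula \eqref{eq:main} is then the component of exponent zero of \eqref{eq:introPhi}. Its second line comes from pairs of non-linear exponents with sum zero.

\subsection{}
Let us situate these results. Formula \eqref{eq:classical} goes back to \cite{ST71} for isolated singularities. For regular holonomic modules it follows, by the Riemann--Hilbert correspondence, from Massey's theorem on constructible complexes \cite{Mas01}. See \cite{MSS20} for a filtered version with constant coefficients. We know of no earlier formula for general irregular modules.

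For $\ell$-adic sheaves in positive characteristic, Deligne proposed to replace the tensor product by a local convolution, which Laumon's local Fourier transform \cite{Lau87} turns back into a tensor product. This is carried out in \cite{Fu14,Ill17}. Our Theorem~\ref{thm:TS} is a counterpart of those results, and Theorem~\ref{thm:Kunneth} is a counterpart of Gabber's K\"unneth formula \cite{Ill94}.

For modules on the affine line, the method of reading vanishing cycles off the Fourier transform at infinity is found in \cite{Mal91}, and in topological form in \cite{DK23}. The corresponding local Fourier transforms are constructed in \cite{BE04,GL04} and computed in \cite{Fan09,Sab08}. In higher dimension, and for regular coefficients, the relation between vanishing cycles and the formal twisted de Rham complex was conjectured by Kontsevich, and is treated in \cite{SS14}. Reduction of lattices in families of $\D$-modules is used in \cite{Gin86}. For irregular nearby cycles and their slopes we refer to \cite{Del07,Sab13,Tey16}. In particular, the finiteness of the set of exponents, which we recover, is due to Deligne.

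\subsection{}
The paper is organized in the following way.

Section~\ref{se:not} sets up the notation. In Section~\ref{se:conn} we introduce formal connections with holonomic coefficients and decompose them.

In Section~\ref{se:cycles} we identify the components of two completions with nearby and vanishing cycles.

Section~\ref{se:TS} contains the proof of \eqref{eq:main} and its consequences.

In the Appendix we compute the local Fourier transform by Laplace's method, in a form which is functorial in the coefficients.

\section{Review on nearby and vanishing cycles}\label{se:not}

Varieties are smooth and separated over $\C$, and $\D$-modules are algebraic. Up to the end of Section~\ref{se:cycles} the varieties are affine, and modules are identified with their global sections. We set $D=\Gamma(X,\D_X)$ and $n=\dim X$. A general reference is \cite{HTT08}.

\subsection{Holonomic modules}\label{sse:hol}
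Let $\Hol(X)$ be the category of holonomic $D$-modules. We use the following two facts.

\smallskip\noindent(a) The objects of $\Hol(X)$ have finite length, and its spaces of morphisms are finite dimensional. By a theorem of Takeuchi (see \cite[Theorem~1.9.15]{EGNO15}), there is therefore a $\C$-linear equivalence $\omega$ from $\Hol(X)$ to the category of finite dimensional comodules over some coalgebra. Let $A$ be the dual algebra. A comodule is an $A$-module, its subcomodules are its $A$-stable subspaces, and the morphisms of comodules are the $A$-linear maps.

\smallskip\noindent(b) For a field $k\supset\C$, a finitely generated $D\otimes k$-module is holonomic if and only if its Gelfand--Kirillov dimension over $k$ is at most $n$. Indeed, this dimension equals that of the characteristic variety \cite{MS89}.

\smallskip
The next lemma is standard.

\begin{lemma}\label{lem:generic}
Let $P$ be holonomic on $X\times\Gm$, and let $z$ be the coordinate of $\Gm$. Then $P\otimes_{\C[z]}\C(z)$ is a finitely generated holonomic $D\otimes\C(z)$-module.
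\end{lemma}

\begin{proof}
Let $\Lambda$ be the characteristic variety of $P$, and write $(x,z;\xi,\zeta)$ for its points. The canonical $1$-form vanishes on every subvariety of $\Lambda$. Hence $z$ takes finitely many values on $\Lambda\cap\{\xi=0,\ \zeta\neq0\}$. Away from these values the projection $\Lambda\to T^*X\times\Gm$ is finite, since $\Lambda$ is conic. There, a good filtration of $P$ is also good over the relative differential operators, with characteristic variety of dimension at most $n+1$. Its generic fiber has dimension at most $n$.
\end{proof}

Let $\Mon(X)$ be the category of pairs $(N,T)$, with $N\in\Hol(X)$ and $T$ an automorphism of $N$. We often omit $T$. We call \emph{the strip} the set $\{0\leq\Re\gamma<1\}\subset\C$. There is a unique polynomial $\Theta$ in $T$, viewed as an endomorphism of $N$, with eigenvalues in the strip and with $T=\exp(2\pi i\Theta)$. External products carry the automorphism $T\boxtimes T'$.

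If $T=U^r$ for an automorphism $U$ of $N$, the discrete Fourier transform gives
\begin{equation}\label{eq:Ind}
\Ind_r(N,T)\simeq\bigoplus_{\zeta^r=1}(N,\zeta U).
\end{equation}

\subsection{Exponents and Legendre transform}\label{sse:Leg}
Set $\shp_t=\bigcup_{m\geq1}t^{-1/m}\C[t^{-1/m}]$. For $p\in\shp_t$, the cardinality $m(p)$ of the Galois orbit $[p]$ is the least $m$ with $p\in\C[t^{-1/m}]$. The \emph{slope} of $p$ is $s(p)/m(p)$, with $s(0)=0$.

Let $p\neq0$, $m=m(p)$ and $s=s(p)$. The relation $1/z=dp/dt$ expresses $t^{1/m}$ as a power series in $z^{1/(m+s)}$. The \emph{Legendre transform} $\hat p\in\shp_z$ is the polar part of $p-t/z$. It is defined up to conjugation. One knows (see \cite{Fan09,Sab08}) that $[p]\mapsto[\hat p]$ is a bijection from the non-zero orbits in $\shp_t$ onto the orbits in $\shp_z$ with slope strictly between $0$ and $1$, and that
\begin{equation}\label{eq:Leg}
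m(\hat p)=m+s,\qquad s(\hat p)=s.
\end{equation}
Replacing $t$ by $-t$ in the definition, one finds
\begin{equation}\label{eq:star}
[\widehat{p^*}]=[-\hat p].
\end{equation}

\subsection{The Kashiwara--Malgrange filtration}\label{sse:V}
Let $\shl$ be holonomic on $X\times\Aff$, that is, over $D[t]\langle\partial_t\rangle$. By \cite{Kas83} (see also \cite{MM04}), it has a unique decreasing exhaustive filtration $V^\gamma$, indexed by finitely many cosets of $\Z$ in $\C$ with the lexicographic order, such that:
\begin{itemize}
\item[(a)] each $V^\gamma$ is finitely generated over $D[t]\langle t\partial_t\rangle$;
\item[(b)] $\partial_tV^\gamma\subset V^{\gamma-1}$, and $tV^\gamma\subset V^{\gamma+1}$ with equality if $\Re\gamma\geq0$;
\item[(c)] $t\partial_t-\gamma$ is nilpotent on $\gr^\gamma\shl$.
\end{itemize}
The $D$-modules $\gr^\gamma\shl$ are holonomic. By (c), the map $t\colon\gr^\gamma\to\gr^{\gamma+1}$ is bijective for $\gamma\neq-1$, and $\partial_t\colon\gr^\gamma\to\gr^{\gamma-1}$ is bijective for $\gamma\neq0$. With $T=\exp(2\pi i\,t\partial_t)$, one gets objects of $\Mon(X)$
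\[
\psi(\shl)=\bigoplus_{0\leq\Re\gamma<1}\gr^\gamma\shl,\qquad
\phi(\shl)=\bigoplus_{-1\leq\Re\gamma<0}\gr^\gamma\shl.
\]
For $p\in\shp_t$ and $u=t^{1/m(p)}$, Deligne's nearby cycles are
\[
\psi^p(\shl)=\psi\bigl((\shl\otimes_{\C[t]}\C[u^{\pm1}])\,\e^{-p}\bigr),
\]
where $\psi$ is taken along $u=0$.

For $\shm\in\Hol(X)$ and a function $f$, let $\shm_f=\shm[\partial_t]\,\delta(t-f)$ be the direct image by the graph embedding. One sets $\phi_f(\shm)=\phi(\shm_f)$ and $\psi^p_f(\shm)=\psi^p(\shm_f)$. These modules are supported on $f^{-1}(0)$.

\section{Formal connections with holonomic coefficients}\label{se:conn}

\subsection{Definitions}

\begin{definition}
A \emph{formal connection} over $X$ is a $D[z^{\pm1}]$-module $E$, with a $D$-linear operator $\theta=z\partial_z$ satisfying $[\theta,z]=z$, and with a $D[z]$-submodule $R$ such that:
\begin{itemize}
\item[(a)] $E=R[z^{-1}]$ and $R\simeq\varprojlim_k R/z^kR$;
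\item[(b)] $R/zR$ is a holonomic $D$-module;
\item[(c)] $z^a\theta R\subset R$ for some $a\geq0$.
\end{itemize}
We call $R$ a \emph{lattice}, and only retain it up to commensurability. A morphism is a $D[z^{\pm1}]$-linear map which commutes with $\theta$ and is continuous for the topologies defined by the $z^kR$. We denote this category by $\Conn_z(X)$.
\end{definition}

By (a), $E$ is a vector space over $K=\C((z))$. If $X$ is a point, we recover the finite dimensional differential modules over $K$. Ramification $E\mapsto E\otimes_{\C[z]}\C[z^{1/m}]$ and twists by exponentials preserve formal connections.

Let $q\in\shp_z$ and $u=z^{1/m(q)}$. For $N\in\Mon(X)$, set
\[
\El_z(q,N)=N((u))\,u^\Theta\e^{q}.
\]
This is $N((u))$, with lattice $N[[u]]$, on which $m(q)\theta$ acts as $u\partial_u+\Theta+u\,dq/du$. Another logarithm of $T$ gives the same object, after multiplying its generalized eigenspaces by powers of $u$.

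In the other direction, let $E\in\Conn_z(X)$, and consider the operator $u\partial_u-u\,dq/du$ on $E\otimes_{\C[z]}\C[u]$. We denote by $E_q$ the sum of its generalized eigenspaces for the eigenvalues in the strip, and by $\Theta$ its restriction to $E_q$.

\begin{lemma}\label{lem:El}
One has $\El_z(q,N)_q\simeq N$, and $\El_z(q',N)_q=0$ if $[q']\neq[q]$.
\end{lemma}

\begin{proof}
Let $k$ be a multiple of $m(q)$ and $m(q')$, and $w=z^{1/k}$. Since $K(z^{1/m(q')})\otimes_KK(w)$ is a product of $m(q')$ copies of $K(w)$, one has
\begin{equation}\label{eq:split}
\El_z(q',N)\otimes_{\C[z]}\C[w]\simeq
\bigoplus_{q''\in[q']}N((w))\,w^{k\Theta/m(q')}\e^{q''}.
\end{equation}
On a summand with $q''\neq q$, the operator $w\partial_w-w\,dq/dw$ lowers the order of each non-zero series by a fixed positive integer. Hence no non-zero polynomial in it has a kernel. This gives the second assertion.

For the first one, take $q'=q$ and $w=u$. If $b\neq0$ is a polynomial, then $b(j+\Theta)$ is invertible for $|j|$ large. So the generalized eigenvectors in the summand $q''=q$ span $N[u^{\pm1}]$, and those with eigenvalue in the strip span $N$.
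\end{proof}

\subsection{Decomposition}
Fix a representative in each Galois orbit. Another choice changes $E_q$ by a functorial isomorphism, given by the Galois action.

\begin{theorem}\label{thm:LT}
Let $E\in\Conn_z(X)$. Then the modules $E_q$ are holonomic, only finitely many of them are non-zero, and
\[
E\simeq\bigoplus_{[q]}\El_z(q,E_q)
\]
functorially in $E$. Moreover, for $N\in\Mon(X)$ one has
\begin{equation}\label{eq:HomEl}
\Hom\bigl(E,\El_z(q,N)\bigr)\simeq\Hom_{\Mon(X)}(E_q,N).
\end{equation}
\end{theorem}

If $X$ is a point, this is the Levelt--Turrittin theorem \cite{Lev75}. We reduce to that case by means of the functor $\omega$ of \S\ref{sse:hol}.

\begin{proof}
(i) Let $R$ be a lattice of $E$. There are exact sequences
\[
0\to R/z^kR\xrightarrow{\ z\ }R/z^{k+1}R\to R/zR\to0.
\]
Hence each $R/z^kR$ is holonomic. Since $\omega$ is exact, $\omega R:=\varprojlim_k\omega(R/z^kR)$ is a free $\C[[z]]$-module of finite rank, and $\omega R/z^k\omega R=\omega(R/z^kR)$. The operator $z^a\theta$ is a $D$-linear endomorphism of each $R/z^kR$. Thus $\omega E:=\omega R[z^{-1}]$ is a finite dimensional differential module over $K$, and $A$ acts on it by endomorphisms of differential modules. This construction commutes with ramification and with $\El_z$.

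\smallskip\noindent(ii) Any $A$-linear morphism $\alpha\colon\omega E'\to\omega E$ comes from a unique morphism $E'\to E$. Indeed, choose lattices with $\alpha(\omega R')\subset\omega R$. The reduction of $\alpha$ modulo $z^k$ comes from a unique $D$-linear map $R'/z^kR'\to R/z^kR$. As $\omega$ is faithful, these maps commute with the transition maps, with $z$, and with $z^a\theta$ for $a$ large. It remains to take the limit.

\smallskip\noindent(iii) Set $L=\omega E$. The classical theorem gives an isomorphism $L\simeq\bigoplus_{[q]}\El_z(q,L_q)$. It is functorial in $L$, so that it is $A$-linear.

Let $u=z^{1/m(q)}$. The space $L_q$ is finite dimensional. Hence it is contained in $\omega R_u$ for some lattice $R_u$ of $E\otimes_{\C[z]}\C[u]$, and it injects into $\omega(R_u/u^kR_u)$ for $k$ large. Being $A$-stable, it is a comodule. So $L_q=\omega N_q$ for some $N_q\in\Mon(X)$. Applying (ii) to the above isomorphism and to its inverse, we get $E\simeq\bigoplus_{[q]}\El_z(q,N_q)$. By Lemma~\ref{lem:El}, $N_q\simeq E_q$.

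\smallskip\noindent(iv) By (iii) and Lemma~\ref{lem:El}, the functor $E\mapsto(E_q)_{[q]}$, with values in finitely supported families of objects of $\Mon(X)$, is full and essentially surjective. By \eqref{eq:split}, the $E_q$ and their conjugates span a dense $\C[w^{\pm1}]$-submodule of $E\otimes_{\C[z]}\C[w]$, for $k$ sufficiently divisible. Hence this functor is faithful. It is thus an equivalence, with quasi-inverse $\bigoplus\El_z$. Functoriality and \eqref{eq:HomEl} follow.
\end{proof}

\subsection{External products}
Let $E\in\Conn_z(X)$ and $E'\in\Conn_z(Y)$ have lattices $R$ and $R'$. Set
\[
E\cbox E'=\Bigl(\varprojlim_k\,(R/z^kR)\otimes_{\C[z]}(R'/z^kR')\Bigr)[z^{-1}],
\]
with $\theta$ acting by the Leibniz rule. Both factors in the limit are flat over $\C[z]/(z^k)$. Hence the limit has no $z$-torsion, and its reduction is $(R/zR)\boxtimes(R'/zR')$. So $E\cbox E'\in\Conn_z(X\times Y)$. This product commutes with ramification, and $N((z))\cbox N'((z))=(N\boxtimes N')((z))$.

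\begin{lemma}\label{lem:product}
There are functorial isomorphisms
\begin{itemize}
\item[(i)] $(E\cbox E')_q\simeq\bigoplus_{q_1+q_2=q}E_{q_1}\boxtimes E'_{q_2}$ in $\Hol(X\times Y)$, where $q_1$ and $q_2$ range over $\shp_z$;
\item[(ii)] $(E\cbox E')_0\simeq\bigoplus_{[q]}\Ind_{m(q)}(E_q\boxtimes E'_{-q})$ in $\Mon(X\times Y)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Let $w=z^{1/k}$, with $k$ sufficiently divisible. By \eqref{eq:split}, the ramification of a formal connection $F$ is the sum, over all $q\in\shp_z$, of the modules $F_q((w))$ with exponent $q$. In particular, the $D$-module $F_q$ is unchanged by ramification. One concludes by multiplying the decompositions of $E$ and $E'$.

\smallskip\noindent(ii) By Theorem~\ref{thm:LT} and (i), we may take $E=\El_z(q,N)$ and $E'=\El_z(-q,N')$. Set $r=m(q)$, $u=z^{1/r}$ and $\Theta''=\Theta\boxtimes1+1\boxtimes\Theta'$. The splitting of $K(u)\otimes_KK(u)$ gives
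\[
E\cbox E'\simeq\bigoplus_{\zeta^r=1}(N\boxtimes N')((u))\,u^{\Theta''}\e^{q(u)-q(\zeta u)}.
\]
As $r$ is minimal, the exponent vanishes only for $\zeta=1$. The other summands do not contribute, as in the proof of Lemma~\ref{lem:El}. The summand $\zeta=1$ is
\[
\bigoplus_{j=0}^{r-1}(N\boxtimes N')((z))\,z^{(\Theta''+j)/r}.
\]
The statement follows from \eqref{eq:Ind}, with $U=\exp(2\pi i\Theta''/r)$.
\end{proof}

\subsection{Completion}\label{sse:compl}
Let $P$ be holonomic on $X\times\Gm$, and let $O=\C[z]_{(z)}$. By Lemma~\ref{lem:generic}, there is a finite set $S\subset P$ which generates $P\otimes_{\C[z]}\C(z)$ over $D\otimes\C(z)$. Let $R_0$ be the $D\otimes O$-submodule that it generates, and set
\[
\widehat P=\Bigl(\varprojlim_kR_0/z^kR_0\Bigr)[z^{-1}].
\]
Two choices of $S$ give commensurable modules $R_0$, and hence the same $\widehat P$. The natural map $P\to\widehat P$ has dense image. It need not be injective.

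\begin{proposition}\label{pro:compl}
\begin{itemize}
\item[(i)] $\widehat P$ is a formal connection over $X$.
\item[(ii)] For $E\in\Conn_z(X)$, each $D[z^{\pm1}]\langle\theta\rangle$-linear map $P\to E$ extends uniquely to a morphism $\widehat P\to E$.
\item[(iii)] For $P'$ holonomic on $Y\times\Gm$, the completion of $P\otimes_{\C[z^{\pm1}]}P'$ is $\widehat P\cbox\widehat{P'}$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) Since $S$ is finite, $z^a\theta S\subset R_0$ for some $a$. The Leibniz rule then gives $z^a\theta R_0\subset R_0$. As $R_0$ has no $z$-torsion, its completion has none, and has the same quotients modulo $z^k$. It remains to show that the finitely generated $D$-module $R_0/zR_0$ is holonomic.

Let $W\ni1$ be a finite dimensional subspace generating the algebra $D$. The $O$-module $OW^jS$ is finitely generated and torsion free. It is therefore free, of rank $d_j=\dim_{\C(z)}\C(z)W^jS$. Hence the image of $W^jS$ in $R_0/zR_0$ spans a space of dimension at most $d_j$. By Lemma~\ref{lem:generic} and \S\ref{sse:hol}~(b), $R_0/zR_0$ has Gelfand--Kirillov dimension at most $n$, and is holonomic.

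\smallskip\noindent(ii) Since $E$ is a $K$-vector space, the map extends to $P\otimes_{\C[z]}\C(z)$. It sends $S$, and hence $R_0$, into some lattice of $E$. So it extends by continuity. Uniqueness and compatibility with $\theta$ follow by density.

\smallskip\noindent(iii) The modules $R_0$ and $R'_0$ are flat over the discrete valuation ring $O$. Hence $R_0\otimes_OR_0'$ injects into its generic fiber, and is the submodule generated by the products of elements of $S$ and $S'$.
\end{proof}

\section{Cycles as components of completions}\label{se:cycles}

\subsection{The two completions}
A formal connection in the variable $t$ is a module over $D[t]\langle\partial_t\rangle$. We also regard a formal connection in the variable $z$ as such a module, through the Fourier relations
\begin{equation}\label{eq:Fourier}
\partial_t=z^{-1},\qquad t=z^2\partial_z,\qquad\text{so that}\quad\theta=\partial_tt.
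\end{equation}
Under \eqref{eq:Fourier}, sending $\delta(t-f)$ to $\e^{-f/z}$ identifies $\shm_f[\partial_t^{-1}]$ with the holonomic module $\shm[z^{\pm1}]\,\e^{-f/z}$ on $X\times\Gm$.

\begin{definition}
For $\shl$ holonomic on $X\times\Aff$, let $\Psi(\shl)\in\Conn_t(X)$ be the completion of $\shl[t^{-1}]$. For $\shm\in\Hol(X)$, let $\Phi_f(\shm)\in\Conn_z(X)$ be the completion of $\shm[z^{\pm1}]\,\e^{-f/z}$.
\end{definition}

By Proposition~\ref{pro:compl}~(ii) and \eqref{eq:HomEl}, one has, functorially in $N\in\Mon(X)$,
\begin{align}
\Hom_{D[t]\langle\partial_t\rangle}\bigl(\shl,\El_t(p,N)\bigr)
&\simeq\Hom_{\Mon(X)}\bigl(\Psi(\shl)_p,N\bigr),\label{eq:repPsi}\\
\Hom_{D[t]\langle\partial_t\rangle}\bigl(\shm_f,\El_z(q,N)\bigr)
&\simeq\Hom_{\Mon(X)}\bigl(\Phi_f(\shm)_q,N\bigr).\label{eq:repPhi}
\end{align}
We will identify the components by computing the left hand sides.

\begin{proposition}\label{pro:moderate}
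There are natural isomorphisms in $\Mon(X)$
\begin{itemize}
\item[(i)] $\Psi(\shl)_p\simeq\psi^p(\shl)$, for any $p\in\shp_t$;
\item[(ii)] $\Phi_f(\shm)_0\simeq\phi_f(\shm)$.
\end{itemize}
\end{proposition}

\begin{proof}
Completion commutes with ramification and with the twist by $\e^{-p}$. So we may assume $p=0$ in (i). We treat both statements at once. Let $y$ stand for $t$ in case (i). In case (ii), let $y$ stand for $z$, and set $\shl=\shm_f$. Write $E=N((y))\,y^\Theta$ and $E^{\rm fin}=N[y^{\pm1}]\,y^\Theta$.

\smallskip\noindent(a) Each element of $\shl/V^\gamma$ is killed by a non-zero polynomial in $t\partial_t$. The generalized eigenspaces give a canonical splitting $\shl/V^\gamma\simeq\bigoplus_{\beta<\gamma}\gr^\beta\shl$. Thus any $l\in\shl$ has components $l_\beta\in\gr^\beta\shl$, which vanish for $\Re\beta\ll0$. They are compatible with the actions of $D$, $t$ and $\partial_t$. Consequently, a $D[t]\langle\partial_t\rangle$-linear map $h\colon\gr\shl\to E^{\rm fin}$ defines a map
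\[
\shl\to E,\qquad l\mapsto\sum\nolimits_\beta h(l_\beta).
\]

Every $D[t]\langle\partial_t\rangle$-linear map $\alpha\colon\shl\to E$ arises in this way from a unique $h$. Indeed, in both cases $y^jN[[y]]$ is stable under $D[t]\langle t\partial_t\rangle$, and $t$ sends it into $y^{j+1}N[[y]]$. By \S\ref{sse:V}~(a) and (b), there is an integer $a$ with
\[
\alpha(V^k)\subset y^{k-a}N[[y]]\quad\text{for all }k\geq0.
\]
The coefficient of $y^j$ in $\alpha$ therefore factors through $\shl/V^k$ for $k$ large. Since it commutes with $t\partial_t$, it respects generalized eigenspaces. This defines $h$.

\smallskip\noindent(b) In case (i), $t$ is invertible on $E^{\rm fin}$, so that $h$ factors through $(\gr\shl)[t^{-1}]=\psi(\shl)[t^{\pm1}]$. In case (ii), $\partial_t$ is invertible on $E^{\rm fin}$, so that $h$ factors through $(\gr\shl)[\partial_t^{-1}]=\phi(\shl)[z^{\pm1}]$. The eigenvalues of $t\partial_t$ on $\psi(\shl)$, and those of $\partial_tt$ on $\phi(\shl)$, lie in the strip. Hence giving $h$ amounts to giving a morphism $\psi(\shl)\to N$, respectively $\phi(\shl)\to N$, in $\Mon(X)$.

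Comparing with \eqref{eq:repPsi} and \eqref{eq:repPhi}, we conclude by the Yoneda lemma.
\end{proof}

\subsection{Stationary phase}
We now determine the remaining components of $\Phi_f(\shm)$.

\begin{proposition}\label{pro:phase}
Let $\shm\in\Hol(X)$.
\begin{itemize}
\item[(i)] If $q$ has slope $>1$, then $\Phi_f(\shm)_q=0$.
\item[(ii)] For $c\in\C$, one has $\Phi_f(\shm)_{-c/z}\simeq\phi_{f-c}(\shm)$ in $\Mon(X)$.
\item[(iii)] For $c\in\C$ and $0\neq p\in\shp_t$, one has in $\Mon(X)$
\[
\Phi_f(\shm)_{\hat p-c/z}\simeq\bigl(\psi^p_{f-c}(\shm),\,(-1)^{s(p)}T\bigr).
\]
\end{itemize}
\end{proposition}

By \S\ref{sse:Leg}, each orbit in $\shp_z$ occurs exactly once in this list.

\begin{proof}
(i) Let $F\subset\shm$ be a finitely generated $\sho(X)$-submodule which generates $\shm$ over $D$. Conjugation by $\e^{-f/z}$ is an automorphism of $D[z^{\pm1}]$. Hence $F\e^{-f/z}$ generates $\shm[z^{\pm1}]\e^{-f/z}$ over this ring, and we can take $R_0=(D\otimes O)F\e^{-f/z}$ in \S\ref{sse:compl}. The operator $z^2\partial_z$ acts on $F\e^{-f/z}$ as multiplication by $f$. It therefore preserves $R_0$, and its powers are bounded on each element of $\Phi_f(\shm)$. If $q$ has slope $>1$, these powers are unbounded on each non-zero element of $\El_z(q,N)$.

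\smallskip\noindent(ii) One has $\Phi_{f-c}(\shm)=\Phi_f(\shm)\,\e^{c/z}$. Here and in (iii) we may thus assume $c=0$. The statement is then Proposition~\ref{pro:moderate}~(ii).

\smallskip\noindent(iii) Proposition~\ref{pro:Laplace} below gives an isomorphism of $D[t]\langle\partial_t\rangle$-modules
\[
\El_t\bigl(p,(N,T)\bigr)\simeq\El_z\bigl(\hat p,(N,(-1)^{s(p)}T)\bigr),
\]
functorial in $(N,T)$. By \eqref{eq:repPsi}, \eqref{eq:repPhi} and the Yoneda lemma, $\Phi_f(\shm)_{\hat p}$ is $\Psi(\shm_f)_p$ with its monodromy multiplied by $(-1)^{s(p)}$. One concludes by Proposition~\ref{pro:moderate}~(i).
\end{proof}

\section{Sums of functions}\label{se:TS}

In this section $X$ and $Y$ are arbitrary smooth varieties.

\subsection{The Thom--Sebastiani formula}
For $q\in\shp_z$ of slope $<1$, set
\[
\shv^q_f(\shm)=
\begin{cases}
\phi_f(\shm)&\text{if }q=0,\\
\psi^p_f(\shm)&\text{if }[q]=[\hat p],\ p\neq0.
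\end{cases}
\]

\begin{theorem}\label{thm:TS}
Let $\shm$ and $\shn$ be holonomic modules on $X$ and $Y$, and let $f\colon X\to\Aff$ and $g\colon Y\to\Aff$ be morphisms. Then:
\begin{itemize}
\item[(i)] the isomorphism \eqref{eq:main} holds in $\Mon(X\times Y)$;
\item[(ii)] for any $q\in\shp_z$ of slope $<1$, there is an isomorphism of $\D_{X\times Y}$-modules
\[
\shv^q_{f\oplus g}(\shm\boxtimes\shn)\simeq
\bigoplus_{c\in\C}\ \bigoplus_{q_1+q_2=q}
\shv^{q_1}_{f-c}(\shm)\boxtimes\shv^{q_2}_{g+c}(\shn),
\]
where $q_1$ and $q_2$ range over the elements of $\shp_z$ of slope $<1$.
\end{itemize}
In both formulas, only finitely many summands are non-zero.
\end{theorem}

\begin{proof}
Assume first that $X$ and $Y$ are affine. One has
\[
(\shm\boxtimes\shn)[z^{\pm1}]\,\e^{-(f\oplus g)/z}\simeq
\shm[z^{\pm1}]\,\e^{-f/z}\otimes_{\C[z^{\pm1}]}\shn[z^{\pm1}]\,\e^{-g/z}.
\]
By Proposition~\ref{pro:compl}~(iii), this gives \eqref{eq:introPhi}. Finiteness of the sums will follow from Theorem~\ref{thm:LT}.

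\smallskip\noindent(i) By Proposition~\ref{pro:moderate}~(ii) and Lemma~\ref{lem:product}~(ii),
\[
\phi_{f\oplus g}(\shm\boxtimes\shn)\simeq
\bigoplus_{[q]}\Ind_{m(q)}\bigl(\Phi_f(\shm)_q\boxtimes\Phi_g(\shn)_{-q}\bigr).
\]
We go through the list of Proposition~\ref{pro:phase}. The orbits of slope $>1$ give nothing. For $q=-c/z$ one has $m(q)=1$, and the summand is $\phi_{f-c}(\shm)\boxtimes\phi_{g+c}(\shn)$.

Let $q=\hat p-c/z$. By \eqref{eq:Leg} and \eqref{eq:star}, one has $m(q)=m(p)+s(p)$ and $[-q]=[\widehat{p^*}+c/z]$. The two factors are $\psi^p_{f-c}(\shm)$ and $\psi^{p^*}_{g+c}(\shn)$. Both monodromies are multiplied by $(-1)^{s(p)}$, and these signs cancel in the product. This is the second line of \eqref{eq:main}.

\smallskip\noindent(ii) By Proposition~\ref{pro:phase}, the left hand side is the component of exponent $q$ of \eqref{eq:introPhi}. Two exponents of slope $\leq1$ with sum $q$ are of the form $q_1-c/z$ and $q_2+c/z$, with $q_1,q_2$ of slope $<1$ and $q_1+q_2=q$. Now apply Lemma~\ref{lem:product}~(i) and Proposition~\ref{pro:phase}.

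\smallskip
It remains to remove the affineness assumption. A formal connection restricts to an affine open subset, by localizing each $R/z^kR$. Restriction commutes with $\El$, with $\cbox$ and with completion. By Theorem~\ref{thm:LT} it also commutes with $E\mapsto E_q$, whose definition does not involve $\omega$. The isomorphisms of Section~\ref{se:cycles} are characterized by their compatibility with the maps $P\to\widehat P$, the maps $l\mapsto\sum_\beta l_\beta$, and the map of Proposition~\ref{pro:Laplace}. All of these commute with restriction. The remaining choices only concern exponents and roots of the variables, and can be made once for all members of finite affine covers of $X$ and $Y$. Hence the isomorphisms obtained on products of affine open subsets glue.
\end{proof}

\begin{corollary}\label{cor:criterion}
The two sides of \eqref{eq:classical} are isomorphic if and only if there is no pair $(c,p)$, with $p\neq0$, such that $\psi^p_{f-c}(\shm)$ and $\psi^{p^*}_{g+c}(\shn)$ are both non-zero.
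\end{corollary}

\begin{proof}
Compare lengths in \eqref{eq:main}.
\end{proof}

For a regular holonomic module all the $\psi^p$ with $p\neq0$ vanish (see \cite{Tey16}). So \eqref{eq:classical} holds as soon as one of the two factors is regular.

Call \emph{top slope} of $(\shm,f)$ the largest slope of an exponent $p$ with $\psi^p_f(\shm)\neq0$, or $0$ if there is no such $p$.

\begin{corollary}
Assume that neither of the families $(\shv^q_f(\shm))_q$ and $(\shv^q_g(\shn))_q$ is zero. Then, on a small enough neighborhood of $f^{-1}(0)\times g^{-1}(0)$, the top slope of $(\shm\boxtimes\shn,f\oplus g)$ is the maximum of those of $(\shm,f)$ and $(\shn,g)$.
\end{corollary}

\begin{proof}
On such a neighborhood only $c=0$ contributes to Theorem~\ref{thm:TS}~(ii). The Legendre transform changes a slope $\sigma$ into $\sigma/(1+\sigma)$, which is increasing in $\sigma$. Let $\lambda$ be the largest slope among the $q_1$ and $q_2$ which occur. Each sum $q_1+q_2$ has slope $\leq\lambda$, which settles the case $\lambda=0$.

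Suppose that $\lambda>0$ is attained by $q_1$, say. As $0<\lambda<1$, a conjugate $q'_1$ of $q_1$ has a different leading coefficient. For any $q_2$ which occurs, one of $q_1+q_2$ and $q_1'+q_2$ then has slope $\lambda$.
\end{proof}

\begin{example}\label{ex:bessel}
Let $a,b\in\C^\times$, $\shm=\C[x^{\pm1}]\e^{a/x}$, $\shn=\C[y^{\pm1}]\e^{b/y}$, $f=x$ and $g=y$. All the modules $\phi_{f-c}(\shm)$ and $\phi_{g+c}(\shn)$ are zero. The only non-zero exponent of $\shm$ is $p=a/t$, at $c=0$, and $\psi^p_f(\shm)$ is the Dirac module with trivial monodromy. One has $p^*=p$ and $\hat p=\pm2\sqrt{-a/z}$.

Hence $\phi_{x+y}(\shm\boxtimes\shn)=0$ if $a\neq b$. If $a=b$, it is the sum of two copies of the Dirac module at the origin, with monodromies $1$ and $-1$. The non-zero exponents of $\shm\boxtimes\shn$ along $x+y=0$ are those among $(\sqrt a\pm\sqrt b)^2/t$ which do not vanish.
\end{example}

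\subsection{Products over the line}
Using $\Psi$ in place of $\Phi$, we get the formula for nearby cycles.

\begin{theorem}\label{thm:Kunneth}
Let $\shl$ and $\shl'$ be holonomic on $X\times\Aff$ and $Y\times\Aff$, and consider the holonomic module $\shl\otimes_{\C[t]}\shl'$ on $X\times Y\times\Aff$. Then, in $\Mon(X\times Y)$,
\[
\psi(\shl\otimes_{\C[t]}\shl')\simeq
\bigoplus_{[p]}\Ind_{m(p)}\bigl(\psi^p(\shl)\boxtimes\psi^{-p}(\shl')\bigr).
\]
For any $p\in\shp_t$, the $\D$-module $\psi^p(\shl\otimes_{\C[t]}\shl')$ is isomorphic to
\[
\bigoplus_{p_1+p_2=p}\psi^{p_1}(\shl)\boxtimes\psi^{p_2}(\shl').
\]
\end{theorem}

\begin{proof}
In the affine case, $\Psi(\shl\otimes_{\C[t]}\shl')\simeq\Psi(\shl)\cbox\Psi(\shl')$ by Proposition~\ref{pro:compl}~(iii). Apply Lemma~\ref{lem:product} and Proposition~\ref{pro:moderate}~(i), and glue as in the proof of Theorem~\ref{thm:TS}.
\end{proof}

\appendix

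\section{Local Fourier transform by Laplace's method}

If $X$ is a point, the isomorphism below is the formula of \cite{Fan09,Sab08}. We need it with coefficients, and functorially. We obtain it by expanding the integral $\int e(t)\,\e^{-t/z}dt$ at its critical point.

\begin{proposition}\label{pro:Laplace}
Let $0\neq p\in\shp_t$ and $s=s(p)$. There is an isomorphism of $D[t]\langle\partial_t\rangle$-modules
\[
\El_t\bigl(p,(N,T)\bigr)\simeq\El_z\bigl(\hat p,(N,(-1)^sT)\bigr),
\]
functorial in $(N,T)\in\Mon(X)$ and compatible with restriction to affine open subsets.
\end{proposition}

\begin{proof}
Set $m=m(p)$ and $t=u^m$, and write $p=p_su^{-s}+\dots+p_1u^{-1}$.

\smallskip\noindent(i) Let $v$ be a new variable. Define $z=z(v)$ by letting $1/z$ be the value of $dp/dt$ at $u=v$. This series has order $m+s$. Set
\[
S(u,v)=p(u)-u^m/z(v),\qquad \tilde q(v)=S(v,v),
\]
and substitute $u=v(1+y)$. Then $v^s(S-\tilde q)$ belongs to $y^2\C[[y,v]]$, because $u=v$ is a critical point of $S$. At $v=0$, the series $v^sS$ equals
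\[
p_s\bigl((1+y)^{-s}+\tfrac sm(1+y)^m\bigr),
\]
whose coefficient of $y^2$ is $p_ss(s+m)/2\neq0$. Extracting a square root, we find $w=y\cdot(\text{unit})$ with
\[
S=\tilde q(v)-\frac{w^2}{2v^s}.
\]
We use $(w,v)$ as coordinates, and write $t_w$, $t_v$ for the partial derivatives of $t=v^m(1+y)^m$.

\smallskip\noindent(ii) Consider the continuous $\C((v))$-linear map
\[
\textstyle\int\colon N[[w,v]][v^{-1}]\,v^\Theta\e^S\longrightarrow N((v))\,v^{\Theta+s/2}\e^{\tilde q}
\]
which, on coefficients, sends $w^{2k+1}\nu$ to $0$ and $w^{2k}\nu$ to $(2k-1)!!\,v^{sk}\nu$, for $\nu\in N$. It is well defined since $s\geq1$. One has
\begin{equation}\label{eq:parts}
\textstyle\int\partial_wG=0,\qquad\int\partial_vG=\partial_v\int G.
\end{equation}
On monomials, both identities reduce to $(2k+1)!!=(2k+1)(2k-1)!!$.

\smallskip\noindent(iii) For $e=h(u)u^\Theta\e^p$ with $h\in N((u))$, set
\[
G(e)=h\bigl(v(1+y)\bigr)(1+y)^\Theta\,v^\Theta\e^S,\qquad
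I(e)=\textstyle\int G(e)\,t_w.
\]
Thus $G(e)$ is $e\cdot\e^{-t/z}$ written in the coordinates $(w,v)$. The chain rule gives
\begin{align*}
\partial_wG(e)&=\bigl(G(\partial_te)-z^{-1}G(e)\bigr)t_w,\\
\partial_v\bigl(G(e)t_w\bigr)&=z'(v)z^{-2}\,G(te)\,t_w+\partial_w\bigl(G(e)t_v\bigr).
\end{align*}
By \eqref{eq:parts}, we get $I(\partial_te)=z^{-1}I(e)$ and $I(te)=z^2\partial_zI(e)$. The map $I$ is also $D$-linear. It sends a series with leading term $u^j\nu$ to a series with leading term $\kappa v^{j+m}\nu$, where $\kappa=m\,(\partial y/\partial w)(0,0)\neq0$. Hence $I$ is bijective.

\smallskip\noindent(iv) Let $v'=z^{1/(m+s)}$, and write $v=c\,v'\varepsilon$ with $c\in\C^\times$ and $\varepsilon\in1+v'\C[[v']]$. By definition, $\tilde q=\hat p+\text{constant}+q_+$ with $q_+\in v'\C[[v']]$. Multiplying coefficients by the invertible series $\exp\bigl((\Theta+s/2)\log\varepsilon+q_+\bigr)$ identifies the target of $I$ with
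\[
N((v'))\,v'^{\,\Theta+s/2}\e^{\hat p}.
\]
By \eqref{eq:Leg}, this is $\El_z(\hat p,(N,(-1)^sT))$.

All the maps used are given by series whose coefficients are polynomials in $\Theta$, depending only on $p$. They are therefore functorial and compatible with restriction.
\end{proof}

\end{document}
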